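\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prob*}{Problem}
\newtheorem*{defn*}{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{Aleksandrov's uniqueness theorem in higher dimensions\\ for pinched curvature functions}
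\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Aleksandrov asserts that a smooth convex body in $\Real^3$ is determined up to translation by any strictly increasing function $F$ of its principal radii of curvature $R_i$, prescribed as a function of the normal. We study how much of this theorem survives in $\Real^n$, in terms of the maximal ratio $\Theta(F)$ between the quantities $R_i \, \partial F / \partial R_i$. The case $\Theta = 1$ is Minkowski's uniqueness theorem. For origin-symmetric bodies we show that the threshold for $\Theta - 1$ is of order $1/n$: uniqueness holds when $\Theta \leq 1 + \frac{1}{4n}$, and can fail when $n \geq 4$ and $\Theta > 1 + \frac{1}{\lfloor n/2 \rfloor - 1}$. For local uniqueness in even dimensions, the threshold is exactly $\Theta = \frac{n}{n-2}$. For arbitrary convex bodies, we obtain uniqueness up to translation when $\Theta \leq 1 + c / (n^{3/2} \sqrt{\log n})$. No concavity, homogeneity or divergence structure is required of $F$, and no bounds are imposed on the curvatures of the bodies.
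\end{abstract}

\tableofcontents

\section{Introduction}

Let $\K^2_+$ denote the class of convex bodies in $\Real^n$ whose boundary is $C^2$ and positively curved, and let $\K^2_{+,e}$ consist of the origin-symmetric ones. Given $K \in \K^2_+$, write $R_K(\theta) \in (0,\infty)^{n-1}$ for the principal radii of curvature at the boundary point with outer normal $\theta \in S^{n-1}$. Minkowski's uniqueness theorem states that the product of these radii, as a function of $\theta$, determines $K$ up to translation \cite[Section 8.1]{Schneider}.

In three dimensions, A.~D.~Aleksandrov \cite{Aleksandrov39,Aleksandrov56} discovered that the special form of the product plays no role. By a \emph{curvature function} we mean a function
\[
F = F(R,\theta) : (0,\infty)^{n-1} \times S^{n-1} \rightarrow \Real
\]
which is symmetric and $C^1$ in $R = (R_1,\ldots,R_{n-1})$, with $\partial F / \partial R_i > 0$ for all $i$. We set $F_K(\theta) := F(R_K(\theta),\theta)$. Aleksandrov's theorem asserts that when $n=3$, for \emph{every} curvature function $F$:
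\begin{equation} \label{eq:uniq}
F_K \equiv F_L \;\; \Rightarrow \;\; \text{$K$ and $L$ are translates.}
\end{equation}
His original analyticity assumption was subsequently relaxed by Pogorelov \cite{Pogorelov}, Hartman--Wintner \cite{HW} and others; see Guan--Wang--Zhang \cite{GWZ} for a proof under weak regularity assumptions. The higher-dimensional question goes back to Aleksandrov and Chern \cite{Aleksandrov56,Chern} (see also \cite{GuanGuan,GMTZ}):

\begin{prob*}
For which curvature functions $F$ does (\ref{eq:uniq}) hold when $n \geq 4$?
\end{prob*}

\subsection{Previously Known Results}

\begin{itemize}
\item The Aleksandrov--Fenchel--Jessen theorem \cite[Section 8.1]{Schneider} confirms (\ref{eq:uniq}) when $F$ is an elementary symmetric function of the radii. A proof by integral formulas was given by Chern \cite{Chern}.
\item Guan, Ma, Trudinger and Zhu \cite{GMTZ} treated combinations of elementary symmetric functions satisfying a hyperbolicity condition. Very recently, Cabezas-Moreno \cite{CM} treated linear combinations satisfying a log-concavity condition on the coefficients, addressing a question of Firey.
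\item The three-dimensional proof rests on the fact that a $1$-homogeneous solution of a linear uniformly elliptic equation $a^{ij} u_{ij} = 0$ in $\Real^3$ is linear. This is false in $\Real^4$, as witnessed by $(x_1^2 + x_2^2 - x_3^2 - x_4^2)/\abs{x}$; see Han--Nadirashvili--Yuan \cite{HNY}.
\end{itemize}

The positive results above depend on the equation being an identity between mixed area measures, a structure which is destroyed by an arbitrarily small perturbation of $F$. Near the sum of the radii this is harmless, since one is then perturbing a fixed linear elliptic operator. Near their product, on the other hand, the linearized operator depends on the body and may degenerate arbitrarily, so the usual perturbation argument does not produce any neighborhood which is valid for all bodies at once.

\subsection{Main Results}

We measure the deviation of $F$ from Minkowski's case by its \emph{pinching ratio}:
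\[
\Theta(F) := \sup_{R,\theta} \; \frac{\max_i R_i \, \partial_i F(R,\theta)}{\min_i R_i \, \partial_i F(R,\theta)} \in [1,\infty] \; ~,~ \partial_i := \frac{\partial}{\partial R_i} .
\]
Thus $\Theta(F) = 1$ precisely when $F$ depends on $R$ only through $R_1 \cdots R_{n-1}$, while Aleksandrov's theorem allows any value of $\Theta(F)$ when $n=3$. Throughout, $n \geq 3$, and $c,C,C'$ stand for positive absolute constants.

\begin{thm}[Origin-symmetric bodies] \label{thm:even}
Let $F$ be a curvature function with $\Theta(F) \leq 1 + \frac{1}{4n}$. If $K,L \in \K^2_{+,e}$ satisfy $F_K \equiv F_L$, then $K = L$.
\end{thm}

\begin{thm}[General bodies] \label{thm:general}
Let $F$ be a curvature function with $\Theta(F) \leq 1 + \frac{c}{n^{3/2} \sqrt{\log n}}$. If $K,L \in \K^2_{+}$ satisfy $F_K \equiv F_L$, then $K$ and $L$ are translates.
\end{thm}

The order $1/n$ in Theorem \ref{thm:even} is best possible, even for nearby bodies. To formulate this, let $d(K,L)$ denote the least $\sigma \geq 0$ so that
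\[
e^{-\sigma} D^2 h_K \leq D^2 h_L \leq e^{\sigma} D^2 h_K \;\; \text{ on } S^{n-1} ,
\]
where $D^2 h_K$ is the Hessian of the support function of $K$.

\begin{thm}[Non-uniqueness] \label{thm:counter}
Let $n \geq 4$, $k = \lfloor n/2 \rfloor$, $\Theta > \frac{k}{k-1}$ and $\sigma > 0$. There exist a $C^\infty$ curvature function $F$ with $\Theta(F) \leq \Theta$, and two distinct $C^\infty$ bodies $K,L \in \K^2_{+,e}$, so that $F_K \equiv F_L$ and $d(K,L) \leq \sigma$.
\end{thm}

When $n$ is even we have $\frac{k}{k-1} = \frac{n}{n-2}$, and this turns out to be the exact local threshold:

\begin{thm}[Sharp local uniqueness] \label{thm:local}
For every $\Theta \in [1,\frac{n}{n-2})$ there exists $\sigma = \sigma(n,\Theta) > 0$ with the following property. If $\Theta(F) \leq \Theta$, and $K,L \in \K^2_{+,e}$ satisfy $F_K \equiv F_L$ and $d(K,L) \leq \sigma$, then $K = L$.
\end{thm}

Theorems \ref{thm:even}, \ref{thm:general} and \ref{thm:local} are in fact proved under a weaker Euclidean pinching condition, see Theorems \ref{thm:relative} and \ref{thm:relative-local}. This gives the following range for a concrete family of examples. Let $H_j$ denote the $j$-th elementary symmetric function of the principal curvatures $1/R_i$, so that $H_1$ is the mean curvature and $H_{n-1}$ is the Gauss curvature.

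\begin{cor} \label{cor:example}
Let $1 \leq j \leq n-2$. As a function of the normal, $H_{n-1} H_j^\alpha$ determines a body in $\K^2_{+,e}$ if $\abs{\alpha} \leq \frac{1}{8 \sqrt{j n}}$, and determines a body in $\K^2_+$ up to translation if $\abs{\alpha} \leq \frac{c}{n \sqrt{j \log n}}$.
\end{cor}

Let us also say what is not settled here. We determine the order of the global threshold only in the origin-symmetric class, and we do not know its exact value. For general bodies, a factor of order $\sqrt{n \log n}$ separates Theorems \ref{thm:general} and \ref{thm:counter}. Our results say nothing about individual functions with a large pinching ratio, such as the reciprocal of the mean curvature.

\subsection{Method of Proof}

The mechanism is easiest to see infinitesimally; the following computation serves only as motivation. Perturb $h_K$ in the direction $z h_K$, set $S = (D^2 h_K)^{-1} D^2 (z h_K)$, and let $dV_K$ be the cone measure of $K$. Symmetry of mixed volumes gives the Bochner-type identity (cf. \cite{SvH,Milman}):
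\[
\int \tr(S^2) \, dV_K = \int (\tr S)^2 \, dV_K - (n-2) \int z \, \tr S \, dV_K .
\]
Here $\tr S = (n-1)(L_K + \mathrm{Id}) z$, where $L_K$ is the Hilbert--Brunn--Minkowski operator in the normalization of Kolesnikov and Milman \cite{KM}. They showed that the local log-Brunn--Minkowski inequality amounts to the lower bound $\frac{n}{n-1}$ on the first non-zero even eigenvalue of $-L_K$. For even $z$, this bound yields:
\begin{equation} \label{eq:MT}
\int \tr(S^2) \, dV_K \leq (n-1) \int (\tr S)^2 \, dV_K .
\end{equation}
The whole Hessian is thus controlled by its trace, with a constant independent of $K$. As in Cordes' theory of non-divergence equations \cite{Cordes}, this rules out any non-trivial perturbation whose trace is pointwise small compared to its norm.

Two distant bodies cannot be compared by linearizing, and our main task is to find a non-linear substitute for (\ref{eq:MT}). Minkowski's second inequality bounds the anisotropy of $D^2 h_L$ relative to $D^2 h_K$ by the deficit in Minkowski's first inequality. A stability estimate in turn bounds this deficit by the discrepancy between the two Gauss curvatures, and the pinching closes the loop. For origin-symmetric bodies the stability estimate follows from the log-Brunn--Minkowski inequality, recently proved in \cite{OpenAI}. For general bodies we prove it by optimal transport, so Theorem \ref{thm:general} does not rely on \cite{OpenAI}; neither does Theorem \ref{thm:counter}.

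\medskip

Section \ref{sec:notation} fixes notation. In Section \ref{sec:Cordes} we eliminate $F$ in favor of a pointwise condition on the pair $K,L$. Section \ref{sec:core} contains the main argument, and Section \ref{sec:stab} supplies the stability estimates and concludes the proofs of the global results. Theorems \ref{thm:local} and \ref{thm:counter} are proved in Sections \ref{sec:local} and \ref{sec:counter}, respectively.

\section{Notation} \label{sec:notation}

We refer to \cite{Schneider} for the facts recalled in this section. We write $m := n-1$, $\one := (1,\ldots,1) \in \Real^m$ and $t_+ := \max(t,0)$. The Euclidean norm is denoted by $\abs{\cdot}$, its unit-ball in $\Real^n$ by $B_2^n$, and the Hilbert--Schmidt norm by $\norm{\cdot}$.

Given $K \in \K^2_+$, the Hessian $D^2 h_K(\theta)$ is regarded as a positive-definite operator on $\theta^\perp$; its eigenvalues are the radii $R_K(\theta)$. The surface-area measure is $dS_K = \det (D^2 h_K) \, d\theta$. We always translate our bodies so that they contain the origin in their interior. The cone measure $dV_K := \frac{1}{n} h_K dS_K$ then has a positive continuous density and total mass equal to the volume $V(K)$, and we write:
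\[
\E_K f := \frac{1}{V(K)} \int_{S^{n-1}} f \, dV_K .
\]

Now fix a pair $K,L \in \K^2_+$. The eigenvalues of $(D^2 h_K)^{-1} D^2 h_L$ are positive, and we denote them by $e^{s_1},\ldots,e^{s_m}$. Define the following functions on $S^{n-1}$:
\[
s := (s_1,\ldots,s_m) ~,~ \tau := \sum_{i=1}^m s_i ~,~ M_{\pm} := \frac{1}{m} \sum_{i=1}^m e^{\pm s_i} .
\]
Thus $dS_L = e^{\tau} dS_K$ and $d(K,L) = \max_{\theta,i} \abs{s_i(\theta)}$.

Let $v_j$ denote the mixed volume of $j$ copies of $L$ and $n-j$ copies of $K$, and set:
\[
r := \frac{1}{n} \log \frac{v_n}{v_0} ~,~ w := e^{m r} ~,~ X := e^{-r} \frac{v_1}{v_0} ~,~ Y := e^{r} \frac{v_{n-1}}{v_n} ~,~ z := e^{-r} \frac{h_L}{h_K} .
\]
Minkowski's first inequality states that $X,Y \geq 1$, and his second that $v_{n-2} v_n \leq v_{n-1}^2$. Interchanging $K$ and $L$ has the following effect:
\begin{equation} \label{eq:swap}
(s,\tau,r,w,X,Y,z) \mapsto (-s,-\tau,-r,1/w,Y,X,1/z) .
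\end{equation}

\section{Reduction to a Cordes-Type Condition} \label{sec:Cordes}

\subsection{Eliminating the curvature function}

\begin{defn*}
Given $\eps \in [0,1)$, let $\Gamma_\eps := \set{ p \in \Real^m \; ; \; \exists t > 0 \;\, \abs{t p - \one} \leq \eps}$. A curvature function $F$ is called \emph{$\eps$-pinched} if $(R_i \, \partial_i F(R,\theta))_{i=1}^m \in \Gamma_\eps$ for all $R$ and $\theta$.
\end{defn*}

Choosing $t = 2/(\max_i p_i + \min_i p_i)$, we see that whenever $\Theta(F) \leq \Theta$,
\begin{equation} \label{eq:Theta-eps}
\text{$F$ is $\eps$-pinched with } \; \eps = \sqrt{m} \; \frac{\Theta - 1}{\Theta+1} ,
\end{equation}
provided the latter number is smaller than $1$.

\begin{lem} \label{lem:reduction}
If $F$ is $\eps$-pinched and $K,L \in \K^2_+$ satisfy $F_K \equiv F_L$, then:
\begin{equation} \label{eq:Cordes}
\abs{\tau} \leq \eps \abs{s} \;\; \text{ on } S^{n-1} .
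\end{equation}
\end{lem}
\begin{proof}
Fix $\theta$, and let $\rho_K,\rho_L \in \Real^m$ consist of the logarithms of the principal radii of $K,L$, in non-increasing order. The gradient of $\rho \mapsto F(e^{\rho_1},\ldots,e^{\rho_m},\theta)$ takes values in the convex cone $\Gamma_\eps$, and hence so does its average $p$ over the segment $[\rho_K,\rho_L]$. Our assumption gives $\scalar{p , \rho_L - \rho_K} = 0$, so for a suitable $t > 0$:
\[
\abs{\tau} = \abs{\scalar{\one - t p , \rho_L - \rho_K}} \leq \eps \abs{\rho_L - \rho_K} .
\]
It remains to check that $\abs{\rho_L - \rho_K} \leq \abs{s}$. Let $\sigma(\cdot)$ denote the singular values of a matrix in non-increasing order. The Gel'fand--Naimark theorem \cite[Theorem III.4.5]{Bhatia} states that for invertible $P,Q$, the vector $\log \sigma(PQ) - \log \sigma(Q)$ is majorized by $\log \sigma(P)$. Taking $Q = (D^2 h_K)^{1/2}$ and $P = (D^2 h_L)^{1/2} Q^{-1}$, we find that $\rho_L - \rho_K$ is majorized by $s$, and the inequality between their norms follows.
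\end{proof}

From here on, only (\ref{eq:Cordes}) will be used in the proofs of uniqueness.

\subsection{Integral identities}

\begin{lem} \label{lem:identities}
For all $K,L \in \K^2_+$:
\[
\E_K z = X ~,~ \E_K M_+ = e^r X ~,~ \E_K e^{\tau} = w Y ~,~ \E_K (e^{\tau} M_-) \leq e^{-r} w Y^2 .
\]
Moreover, $\E_K (z e^{\tau} f) = w \, \E_L f$ for all $f \in C(S^{n-1})$.
\end{lem}
\begin{proof}
The mixed volume of $n$ bodies in $\K^2_+$ equals $\frac{1}{n}$ times the integral of the support function of any one of them against the mixed discriminant of the Hessians of the others. The mixed discriminant of $j$ copies of $D^2 h_L$ and $m-j$ copies of $D^2 h_K$, divided by $\det D^2 h_K$, equals $1$, $M_+$, $e^{\tau} M_-$ and $e^{\tau}$ for $j = 0,1,m-1$ and $m$, respectively. Consequently:
\[
\E_K \frac{h_L}{h_K} = \E_K M_+ = \frac{v_1}{v_0} ~,~ \E_K e^{\tau} = \frac{v_{n-1}}{v_0} ~,~ \E_K (e^{\tau} M_-) = \frac{v_{n-2}}{v_0} \leq \frac{v_{n-1}}{v_0} \cdot \frac{v_{n-1}}{v_n} .
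\]
These are the first four assertions. The last one follows from $dV_L = e^r z e^{\tau} dV_K$ and $v_n = e^r w v_0$.
\end{proof}

\section{Uniqueness via Stability in Minkowski's First Inequality} \label{sec:core}

\begin{defn*}
The pair $K,L$ is called \emph{$D$-stable} if:
\[
\E_K (1 - z)_+^2 \leq D (X-1) \;\; \text{ and } \;\; \E_L (1 - 1/z)_+^2 \leq D (Y-1) .
\]
\end{defn*}

Unlike (\ref{eq:Cordes}), this property depends on the position of the two bodies relative to the origin.

\begin{prop} \label{prop:core}
Let $K,L \in \K^2_+$ be a $D$-stable pair with $D \geq 2$. If (\ref{eq:Cordes}) holds with $\eps = 1/\sqrt{32 D n}$, then $K$ and $L$ are translates.
\end{prop}

\begin{proof}
Set $\gamma := \sqrt{32 D} \geq 8$, so that $\abs{s}^2 \geq \gamma^2 (m+1) \tau^2$. For any $a \in \Real$, orthogonal projection onto $\one^\perp$ gives:
\[
\frac{1}{m} \sum_{i=1}^m (s_i - a)^2 \geq \frac{1}{m} \brac{\abs{s}^2 - \frac{\tau^2}{m}} \geq \gamma^2 \tau^2 .
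\]
The function $t \mapsto \cosh \sqrt{t}$ is increasing and convex on $[0,\infty)$, since its Taylor coefficients are positive. Hence by Jensen's inequality:
\begin{equation} \label{eq:cosh}
e^{-a} M_+ + e^{a} M_- = \frac{2}{m} \sum_{i=1}^m \cosh(s_i - a) \geq 2 \cosh(\gamma \tau) \;\;\; \forall a \in \Real .
\end{equation}

\smallskip
\noindent\textbf{Step 1 (a rough bound).} We claim that:
\begin{equation} \label{eq:rough}
\max(X,Y) + \abs{r} \leq 2 .
\end{equation}
Let $x := \E_K e^{\tau} = w Y$ and $y := \E_L e^{-\tau} = X / w$. By (\ref{eq:swap}) we may assume in this step that $x \geq y$. As $X,Y \geq 1$, we have $w \leq x$ and $1/w \leq y \leq x$, and therefore:
\[
1 \leq e^{\abs{r}} \leq x ~,~ \max(X,Y) \leq XY = xy \leq x^2 .
\]
Lemma \ref{lem:identities} now yields $\E_K M_+ \leq x^3$ and $\E_K(e^{\tau} M_-) \leq e^{-r} x Y \leq x^4$. On the set $\set{\tau \geq 0}$, (\ref{eq:cosh}) with $a=0$ implies $e^{8 \tau} \leq M_+ + e^{\tau} M_-$, while $e^{8\tau} \leq 1$ on its complement. Thus:
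\[
x^8 \leq \E_K e^{8 \tau} \leq 1 + 2 x^4 .
\]
It follows that $x^4 \leq 1 + \sqrt{2}$, so $x \leq \frac{5}{4}$. The left-hand side of (\ref{eq:rough}) is therefore at most $\frac{25}{16} + \log \frac{5}{4} < 2$.

\smallskip
\noindent\textbf{Step 2 (bounding the deficit from above).} Define:
\[
\delta := (X-1) + w (Y-1) ~,~ A^2 := \E_K (e^{\tau} - 1)_+^2 ~,~ B^2 := \E_L (e^{-\tau} - 1)_+^2 .
\]
By Lemma \ref{lem:identities}, $\E_K [(z-1)(1 - e^{\tau})] = X - 1 - w + wY = \delta$. The integrand is positive only on $\set{z < 1 , \tau > 0}$ and on $\set{z > 1 , \tau < 0}$. On the latter set we write it as $z e^{\tau} (1 - 1/z)(e^{-\tau} - 1)$. Applying the last part of Lemma \ref{lem:identities}, followed by Cauchy--Schwarz and $D$-stability, we obtain:
\begin{align*}
\delta & \leq \E_K \left[ (1-z)_+ (e^{\tau} - 1)_+ \right] + w \, \E_L \left[ (1 - 1/z)_+ (e^{-\tau} - 1)_+ \right] \\
& \leq \sqrt{D (X-1)} \, A + w \sqrt{D (Y-1)} \, B \leq \sqrt{D \delta} \, \sqrt{A^2 + w B^2} .
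\end{align*}
Hence:
\begin{equation} \label{eq:upper}
\delta \leq D (A^2 + w B^2) .
\end{equation}

\smallskip
\noindent\textbf{Step 3 (bounding the deficit from below).} Consider the function:
\[
\Phi := (e^{-r} M_+ - 1) + e^{\tau} (e^{r} M_- - 1) - r (e^{\tau} - 1) .
\]
Using Lemma \ref{lem:identities}, the fact that $r (w-1) \geq 0$, and (\ref{eq:rough}), we have:
\begin{align}
\nonumber \E_K \Phi & \leq (X-1) + w Y (Y-1) - r (w-1) - r w (Y-1) \\
\label{eq:EPhi} & \leq (X-1) + (Y + \abs{r}) \, w (Y-1) \leq 2 \delta .
\end{align}
To bound $\Phi$ pointwise, introduce the non-negative quantities:
\[
N_{\pm} := \frac{1}{m} \sum_{i=1}^m \brac{ e^{\pm(s_i - r)} - 1 \mp (s_i - r) } = e^{\mp r} M_{\pm} - 1 \mp \brac{\frac{\tau}{m} - r} .
\]
Writing $t := \abs{\tau}$, and considering the two signs of $\tau$ separately, we get:
\[
\Phi = N_+ + e^{\tau} N_- - \frac{\tau (e^{\tau} - 1)}{m} \geq \min(1,e^{\tau}) \brac{ N_+ + N_- - \frac{t (e^t - 1)}{m} } .
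\]
By (\ref{eq:cosh}) with $a = r$, and since $\gamma \geq 2$:
\[
N_+ + N_- \geq 4 \sinh^2 (\gamma t/2) \geq \gamma^2 \sinh^2 t \geq \frac{\gamma^2}{4} (e^t - 1)^2 = 8 D (e^t-1)^2 .
\]
Since $t \leq e^t - 1$, we deduce that $\Phi \geq 7 D (e^{\tau} - 1)_+^2$ on the entire sphere. Together with (\ref{eq:EPhi}), this gives $7 D A^2 \leq 2 \delta$. Interchanging $K$ and $L$ replaces $A$ by $B$ and $\delta$ by $\delta/w$, so also $7 D w B^2 \leq 2 \delta$. Adding these and applying (\ref{eq:upper}):
\[
7 D (A^2 + w B^2) \leq 4 \delta \leq 4 D (A^2 + w B^2) .
\]
Therefore $A = B = 0$, which means that $\tau \equiv 0$ and $S_K = S_L$. The assertion now follows from Minkowski's uniqueness theorem.
\end{proof}

\section{Stability Estimates} \label{sec:stab}

\subsection{Origin-symmetric bodies}

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} showed that the log-Brunn--Minkowski inequality for origin-symmetric convex bodies, which is established in all dimensions in \cite{OpenAI}, is equivalent to the following statement.

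\begin{thm*}[log-Minkowski inequality]
For all origin-symmetric convex bodies $K,L$ in $\Real^n$:
\begin{equation} \label{eq:logM}
\E_K \log \frac{h_L}{h_K} \geq \frac{1}{n} \log \frac{V(L)}{V(K)} .
\end{equation}
\end{thm*}

\begin{lem} \label{lem:even-stable}
Every pair $K,L \in \K^2_{+,e}$ is $2$-stable.
\end{lem}
\begin{proof}
We have $\frac{1}{2} (1-z)_+^2 \leq z - 1 - \log z$ for all $z > 0$. Integrate this, using $\E_K z = X$ and $\E_K \log z \geq 0$, and then interchange $K$ and $L$.
\end{proof}

\subsection{General bodies}

A convex body is called isotropic if the uniform probability measure on it has mean zero and identity covariance. We denote integration with respect to this measure by $\E$, without a subscript. Kannan, Lov\'asz and Simonovits \cite{KLS} proved that any isotropic $K$ satisfies:
\begin{equation} \label{eq:radii}
B_2^n \subset K \subset (n+1) B_2^n .
\end{equation}
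Let $\psi_n \geq 1$ be a constant so that for all isotropic $K \subset \Real^n$, and all bounded locally Lipschitz functions $f$ on the interior of $K$ having $0$ as a median:
\begin{equation} \label{eq:Cheeger}
\E \abs{f} \leq \psi_n \, \E \abs{\nabla f} .
\end{equation}
By a theorem of Klartag \cite{Klartag}, one may take $\psi_n = C \sqrt{\log n}$.

\begin{prop} \label{prop:stable}
If $K,L \in \K^2_+$ have their barycenters at the origin, then the pair is $D$-stable with $D = C n \psi_n^2$.
\end{prop}

We use the transport method of Figalli, Maggi and Pratelli \cite{FMP}, and pass to the boundary via the trace estimate in isotropic position of Kolesnikov and Milman \cite{KM}. As we need a bound which is linear in the deficit $X-1$, whatever its size, we work throughout with the even convex function:
\[
\Psi(x) := \sqrt{1 + x^2} - 1 .
\]
The function $x \mapsto \Psi(\sqrt{x})$ is concave and vanishes at $0$. In particular it is sub-additive, and $\Psi(a x) \leq a^2 \Psi(x)$ for $a \geq 1$. We also have $\Psi(x) \geq \frac{1}{3} \min(x^2,\abs{x})$ and $\abs{\Psi'(x)} \leq \min(\abs{x},1)$. Considering the cases $y \leq \abs{x}/6$ and $y > \abs{x}/6$ separately, it follows that:
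\begin{equation} \label{eq:Young}
\abs{\Psi'(x)} \, y \leq \frac{1}{2} \Psi(x) + 18 \Psi(y) \;\;\; \forall x \in \Real \;\; \forall y \geq 0 .
\end{equation}
The scalar case of the next lemma is an argument of Bobkov and Houdr\'e \cite{BH}.

\begin{lem} \label{lem:Orlicz}
Let $K$ be isotropic, and let $\xi$ be a bounded $C^1$ vector field on its interior with $\E \xi = 0$. Then $\E \Psi(\abs{\xi}) \leq C \psi_n^2 \, \E \Psi(\norm{\nabla \xi})$.
\end{lem}
\begin{proof}
Let $f$ be a bounded $C^1$ function with mean zero and median $\mu$. Applying (\ref{eq:Cheeger}) to $\sgn(f - \mu) \Psi(f - \mu)$, and then (\ref{eq:Young}) with $y = \psi_n \abs{\nabla f}$, we obtain:
\[
\E \Psi(f - \mu) \leq \frac{1}{2} \E \Psi(f-\mu) + 18 \psi_n^2 \, \E \Psi(\abs{\nabla f}) .
\]
By Jensen's inequality $\Psi(\mu) \leq \E \Psi(f-\mu)$, and by convexity $\Psi(f) \leq 2 \Psi(f-\mu) + 2 \Psi(\mu)$. Hence $\E \Psi(f) \leq 144 \psi_n^2 \, \E \Psi(\abs{\nabla f})$.

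Now take $f = \scalar{G,\xi}$, where $G$ is a standard Gaussian vector in $\Real^n$, and average over $G$. By convexity of $\Psi$, the average of $\Psi(f)$ is at least $\Psi(\sqrt{2/\pi} \abs{\xi}) \geq \frac{2}{\pi} \Psi(\abs{\xi})$. By concavity of $\Psi(\sqrt{\cdot})$, the average of $\Psi(\abs{\nabla f})$ is at most $\Psi(\norm{\nabla \xi})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
By symmetry, it suffices to bound $\E_K (1-z)_+^2$. This quantity and $X$ are unchanged when $L$ is dilated, or when the same invertible linear map is applied to both bodies. We may therefore assume that $K$ is isotropic and that $V(L) = V(K)$, so $z = h_L / h_K$.

Let $T$ be the Brenier map from $K$ onto $L$, i.e. the gradient of a convex function which pushes forward Lebesgue measure on $K$ to that on $L$. By Caffarelli's regularity theory \cite{Caffarelli}, $T$ is smooth in the interior of $K$, and the eigenvalues $\lambda_1,\ldots,\lambda_n$ of the symmetric matrix $\nabla T$ are positive with product $1$. Set $\xi(x) := T(x) - x$. As both barycenters vanish, $\E \xi = 0$.

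Let $\nu = \nu(x)$ be the outer normal at $x \in \partial K$, and let $t \in (0,1)$. Since $T(tx) \in L$:
\begin{equation} \label{eq:support}
\scalar{T(tx) , \nu} \leq h_L(\nu) .
\end{equation}
The divergence theorem on $tK$ thus gives $\int_{tK} \dv T \, dx \leq \int h_L \, dS_K = n v_1$, and letting $t \rightarrow 1$, we get $\E (\dv T - n) \leq n (X-1)$. On the other hand, $\lambda - 1 - \log \lambda \geq \frac{(\lambda-1)^2}{2 \max(1,\lambda)} \geq \frac{1}{2} \Psi(\lambda-1)$ for all $\lambda > 0$, so by sub-additivity:
\[
\dv T - n = \sum_{i=1}^n (\lambda_i - 1 - \log \lambda_i) \geq \frac{1}{2} \Psi(\norm{\nabla \xi}) .
\]
Setting $g := \Psi(\abs{\xi})$ and invoking Lemma \ref{lem:Orlicz}, we have shown that:
\begin{equation} \label{eq:interior}
\E \Psi(\norm{\nabla \xi}) \leq 2 n (X-1) ~,~ \E g \leq C n \psi_n^2 (X-1) .
\end{equation}

It remains to pass to the boundary. By (\ref{eq:radii}), $h_K(\nu) = \scalar{x,\nu} \geq 1$, so (\ref{eq:support}) implies that $z(\nu) \geq t - \abs{\xi(tx)}$. As $z > 0$, we deduce:
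\[
(t - z(\nu))_+^2 \leq \min(1 , \abs{\xi(tx)}^2) \leq 3 g(tx) .
\]
Recall that $dV_K$ is the image under the Gauss map of the measure $\frac{1}{n} \scalar{x,\nu} d\mathcal{H}^{n-1}$ on $\partial K$. Applying the divergence theorem to $g(x) x$ on $tK$, and then (\ref{eq:radii}) and (\ref{eq:Young}), we obtain:
\begin{align*}
\frac{t^n}{3} \, \E_K (t - z)_+^2 & \leq \frac{1}{n V(K)} \int_{tK} \brac{ n g + \scalar{\nabla g , x} } dx \\
& \leq \E \brac{ g + 2 \Psi'(\abs{\xi}) \norm{\nabla \xi} } \leq 2 \, \E g + 36 \, \E \Psi(\norm{\nabla \xi}) .
\end{align*}
Letting $t \rightarrow 1$ and using (\ref{eq:interior}) concludes the proof.
\end{proof}

\subsection{Global uniqueness}

We can now state our main result in a form which makes no reference to $F$.

\begin{thm} \label{thm:relative}
Assume that $K,L \in \K^2_+$ satisfy $\abs{\tau} \leq \eps \abs{s}$ on $S^{n-1}$.
\begin{enumerate}
\item If $K,L$ are origin-symmetric and $\eps \leq \frac{1}{8 \sqrt{n}}$, then $K = L$.
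\item If $\eps \leq \frac{c}{n \psi_n}$, then $K$ and $L$ are translates.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{prop:core} and Lemma \ref{lem:even-stable}, since origin-symmetric translates coincide. For the second, translate each body so that its barycenter is at the origin, which does not affect $s$, and apply Propositions \ref{prop:core} and \ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:even} and \ref{thm:general}]
By (\ref{eq:Theta-eps}), $F$ is $\eps$-pinched with $\eps = \sqrt{n} \, (\Theta(F)-1)/2$. Now apply Lemma \ref{lem:reduction} and Theorem \ref{thm:relative}, with $\psi_n = C \sqrt{\log n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
Regard $F := -\log (H_{n-1} H_j^\alpha)$ as a function of the radii. Then $R_i \, \partial_i F = 1 + \alpha q_i$, where $q_i \in [0,1]$ is the fraction of $H_j$ contributed by the monomials containing $1/R_i$. Since $\sum_i q_i = j$, we have $\abs{q} \leq \sqrt{j}$. Hence $F$ is $\abs{\alpha} \sqrt{j}$-pinched, and we conclude as above.
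\end{proof}

\section{The Sharp Local Threshold} \label{sec:local}

The number $\eps$ in (\ref{eq:Theta-eps}) satisfies $m \eps^2 < 1$ precisely when $\Theta < \frac{n}{n-2}$. In view of Lemma \ref{lem:reduction}, Theorem \ref{thm:local} is thus a consequence of the following:

\begin{thm} \label{thm:relative-local}
Assume that $K,L \in \K^2_{+,e}$ satisfy $\abs{\tau} \leq \eps \abs{s}$ on $S^{n-1}$, where $\eta := 1 - m \eps^2 > 0$. If $d(K,L) \leq c \sqrt{\eta}$, then $K = L$.
\end{thm}

\begin{proof}
Set $\sigma := d(K,L)$, which we may assume is at most $1$, and define:
\[
\varphi := \log \frac{h_L}{h_K} ~,~ u := \frac{\varphi + \tau}{2} ~,~ q := \frac{\abs{s}^2}{m} ~,~ d\mu := e^{u} dV_K = e^{-u} dV_L .
\]
The functions $e^{\sigma} h_K - h_L$ and $e^{\sigma} h_L - h_K$ are convex, even and $1$-homogeneous, hence non-negative, so $\abs{\varphi} \leq \sigma$. Moreover $\tau^2 \leq (1-\eta) q \leq \sigma^2$, and therefore also $\abs{u} \leq \sigma$.

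By Lemma \ref{lem:identities}, $\int (M_+ - e^{\varphi}) dV_K = 0$, and symmetrically $\int (M_- - e^{-\varphi}) dV_L = 0$. Since $\varphi - u = u - \tau$, the sum of these two identities reads:
\begin{equation} \label{eq:null}
\int \brac{ \frac{1}{m} \sum_{i=1}^m \cosh(s_i - u) - \cosh(\tau - u) } d\mu = 0 .
\end{equation}
Next, (\ref{eq:logM}) gives $\int \varphi \, dV_K \geq r v_0$ and $\int \varphi \, dV_L \leq r v_n$. Consequently:
\[
\int \varphi \, (dV_L - dV_K) \leq \frac{1}{n} (v_n - v_0) \log \frac{v_n}{v_0} \leq \frac{1}{n} \int 2 u \, (dV_L - dV_K) ,
\]
where the second step is Jensen's inequality for the convex $1$-homogeneous function $(x,y) \mapsto (x-y) \log (x/y)$. As $dV_L - dV_K = 2 \sinh u \, d\mu$, this means that:
\begin{equation} \label{eq:sign}
\int \brac{\frac{2m}{n} u - \tau} \sinh u \, d\mu \leq 0 .
\end{equation}

Let $G$ be the integrand in (\ref{eq:null}) plus $\frac{m-1}{m}$ times the integrand in (\ref{eq:sign}), so that $\int G \, d\mu \leq 0$. Use $\cosh x \geq 1 + x^2/2$ for the terms $\cosh(s_i - u)$, and Taylor's theorem for $\cosh(\tau-u)$ and $\sinh u$. The mixed terms $u \tau$ then cancel:
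\begin{align*}
G & \geq \frac{1}{2} \brac{q - \frac{2 u \tau}{m} + u^2} - \frac{(\tau-u)^2}{2} + \frac{m-1}{m} \brac{\frac{2m}{n} u^2 - u \tau} - C (\tau^4 + u^4) \\
& = \frac{q - \tau^2}{2} + \frac{2(n-2)}{n} u^2 - C (\tau^4 + u^4) \geq \brac{\frac{\eta}{2} - C \sigma^2} (q + u^2) .
\end{align*}
If $C \sigma^2 < \eta/2$, this forces $q \equiv 0$ and $u \equiv 0$. Hence $\tau \equiv 0$ and $\varphi \equiv 0$, i.e. $K = L$.
\end{proof}

\section{Non-Uniqueness near a Product of Balls} \label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. Write $\Real^n = \Real^k \times \Real^l$, where $k = \lfloor n/2 \rfloor$ and so $2 \leq k \leq l$. Fix $a,b > 0$ with $ka = lb$ and $n a \leq \sigma$. Our two bodies will approximate:
\[
P := B_2^k \times B_2^l \;\; \text{ and } \;\; Q := e^{a} B_2^k \times e^{-b} B_2^l .
\]
The point is that passing from $P$ to $Q$ stretches or shrinks all $m$ tangent directions, while these changes nearly cancel in the area element.

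\subsection{The bodies}

Parametrize $S^{n-1}$ by $\theta = (\cos t \; \theta_1 , \sin t \; \theta_2)$, with $t \in [0,\pi/2]$, $\theta_1 \in S^{k-1}$ and $\theta_2 \in S^{l-1}$. For a smooth $O(k) \times O(l)$-invariant body in $\K^2_+$, the boundary point with normal $\theta$ has the form $(x(t) \theta_1 , y(t) \theta_2)$, where:
\begin{equation} \label{eq:profile}
x(t) = \int_t^{\pi/2} \varrho(t') \sin t' \, dt' ~,~ y(t) = \int_0^t \varrho(t') \cos t' \, dt' ,
\end{equation}
and $\varrho > 0$ is the radius of curvature of the profile curve. The principal directions do not depend on the body, and the corresponding radii are:
\begin{equation} \label{eq:profile-radii}
\frac{x}{\cos t} \;\; (k-1 \text{ times}) ~,~ \frac{y}{\sin t} \;\; (l-1 \text{ times}) ~,~ \varrho \;\; (\text{once}) .
\end{equation}
Conversely, any smooth positive $\varrho$ which is constant near $0$ and near $\pi/2$ defines via (\ref{eq:profile}) a $C^\infty$ body in $\K^2_{+,e}$, with support function $x \cos t + y \sin t$.

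Given a large $N$, let $I_0 := [0,\frac{1}{N}]$ and $I_1 := [\frac{\pi}{2} - \frac{1}{N} , \frac{\pi}{2}]$, and let $J$ be the interval between them. Let $K_N$ be the body defined by a smooth positive $\varrho$ which equals $N$ on $I_0 \cup I_1$ and satisfies $\int_J \varrho \, dt \leq \frac{1}{N}$. Below, $o(1)$ refers to $N \rightarrow \infty$ and is uniform in $t$. By (\ref{eq:profile}):
\[
x = 1 + o(1) \text{ on } I_0 \cup J ~,~ y = 1 + o(1) \text{ on } J \cup I_1 ,
\]
while $y = N \sin t$ on $I_0$ and $x = N \cos t$ on $I_1$. In particular, $K_N \rightarrow P$ in the Hausdorff metric.

Choose a smooth non-decreasing function $\tau(t)$ which vanishes on $J$, equals $-a$ for $t \leq \frac{1}{N} - \frac{1}{N^2}$, and equals $b$ for $t \geq \frac{\pi}{2} - \frac{1}{N} + \frac{1}{N^2}$. By Minkowski's existence theorem \cite[Section 8.2]{Schneider}, there is a unique origin-symmetric convex body $L_N$ with:
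\[
dS_{L_N} = e^{\tau} dS_{K_N} .
\]
Thus $\tau$ has its usual meaning for the pair $K_N,L_N$, and $L_N \neq K_N$. The body $L_N$ is $O(k) \times O(l)$-invariant by uniqueness, and it is $C^\infty$ with positive curvature by the regularity theory for the Minkowski problem \cite{ChengYau}. We denote its profile by $\tilde x,\tilde y,\tilde \varrho$.

By (\ref{eq:profile-radii}), the $t$-marginal of $S_{K_N}$ is a constant multiple of $\varrho \, x^{k-1} y^{l-1} dt$, so the set $\set{-a < \tau < b}$ has measure $O(1/N)$. Consequently, $S_{L_N}$ converges weakly to the measure which equals $e^{-a} S_P$ on $\set{t=0}$ and $e^{b} S_P$ on $\set{t = \pi/2}$. This measure is $S_Q$, because $(k-1) a - l b = -a$ and $k a - (l-1) b = b$. As the solution of the Minkowski problem depends continuously on the data \cite[Section 8.5]{Schneider}, it follows that $L_N \rightarrow Q$.

\subsection{Their relative radii}

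By (\ref{eq:profile-radii}), the entries of $s$ are:
\[
s_x := \log \frac{\tilde x}{x} \;\; (k-1 \text{ times}) ~,~ s_y := \log \frac{\tilde y}{y} \;\; (l-1 \text{ times}) ~,~ s_\varrho := \log \frac{\tilde \varrho}{\varrho} ,
\]
and they are related by:
\begin{equation} \label{eq:sum}
(k-1) s_x + (l-1) s_y + s_\varrho = \tau .
\end{equation}
Since $h_{L_N} = \tilde x \cos t + \tilde y \sin t$ converges uniformly to $h_Q$, and $\tilde x,\tilde y$ are bounded:
\begin{equation} \label{eq:sx}
s_x = a + o(1) \text{ on } I_0 ~,~ s_y = -b + o(1) \text{ on } I_1 .
\end{equation}
By (\ref{eq:profile}) and (\ref{eq:sum}), $(\tilde y^l)' = e^{\tau - (k-1) s_x} (y^l)'$. On $I_0$ the exponent is at most $k a + o(1) = l b + o(1)$ in absolute value, so integrating from $t=0$ shows that $\abs{s_y} \leq b + o(1)$ there. In the same way, $\abs{s_x} \leq a + o(1)$ on $I_1$. These two bounds therefore hold at both endpoints of $J$. They persist on $J$, where $x,y = 1 + o(1)$ and $\tilde x,\tilde y$ are monotone. Recalling that $b \leq a$, (\ref{eq:sum}) gives $\abs{s_\varrho} \leq (n-1) a + o(1)$ everywhere. We conclude that for large $N$:
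\begin{equation} \label{eq:close}
d(K_N,L_N) \leq n a \leq \sigma .
\end{equation}

\subsection{The curvature function}

Let $\chi : \Real \rightarrow \Real$ be smooth, with $\abs{\chi'} \leq 1$ everywhere, $\chi' = 1$ on $(-\infty,\frac{1}{3} \log N]$ and $\chi' = -1$ on $[\frac{2}{3} \log N , \infty)$. Consider the following smooth function on $S^{n-1}$:
\[
\Delta := \tr \chi(\log D^2 h_{L_N}) - \tr \chi(\log D^2 h_{K_N}) .
\]
On $I_0$, the first $k-1$ radii of $K_N$ in (\ref{eq:profile-radii}) are $1 + o(1)$, and the remaining $l$ radii equal $N$. By (\ref{eq:close}), when $N$ is large, the logarithms of the radii of \emph{both} bodies lie in $\set{\chi' = 1}$ for the first group and in $\set{\chi' = -1}$ for the second. Hence by (\ref{eq:sum}) and (\ref{eq:sx}):
\[
\Delta = (k-1) s_x - (l-1) s_y - s_\varrho = 2 (k-1) a + \abs{\tau} + o(1) \;\; \text{ on } I_0 .
\]
Similarly, $\Delta = -2 (l-1) b - \abs{\tau} + o(1)$ on $I_1$. We may thus define a smooth function $\beta$ on $S^{n-1}$ by setting $\beta := -\tau / \Delta$ on $I_0 \cup I_1$ and $\beta := 0$ on $J$. Since $\abs{\tau} \leq a$ on $I_0$, $\abs{\tau} \leq b$ on $I_1$, and $k \leq l$, we have:
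\[
\max \abs{\beta} \leq \frac{1}{2k-1} + o(1) .
\]

Finally, define:
\[
F(R,\theta) := \sum_{i=1}^m \brac{ \log R_i + \beta(\theta) \, \chi(\log R_i) } .
\]
Then $F_{L_N} - F_{K_N} = \tau + \beta \Delta \equiv 0$. As $R_i \, \partial_i F = 1 + \beta \chi'(\log R_i)$, we see that $F$ is a smooth curvature function with:
\[
\Theta(F) \leq \frac{1 + \max \abs{\beta}}{1 - \max \abs{\beta}} \leq \frac{k}{k-1} + o(1) .
\]
Taking $N$ large enough and recalling (\ref{eq:close}), Theorem \ref{thm:counter} follows. \qed

\begin{thebibliography}{99}

\bibitem{Aleksandrov39} A.~D.~Aleksandrov. Sur les th\'eor\`emes d'unicit\'e pour les surfaces ferm\'ees. \emph{C. R. (Doklady) Acad. Sci. URSS} 22, 1939.

\bibitem{Aleksandrov56} A.~D.~Aleksandrov. Uniqueness theorems for surfaces in the large I. \emph{Vestnik Leningrad. Univ.} 11, 1956.

\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

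\bibitem{BH} S.~G.~Bobkov and C.~Houdr\'e. Isoperimetric constants for product probability measures. \emph{Ann. Probab.} 25, 1997.

\bibitem{BLYZ} K.~J.~B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang. The log-Brunn--Minkowski inequality. \emph{Adv. Math.} 231, 2012.

\bibitem{CM} C.~Cabezas-Moreno. On a question by Firey concerning uniqueness. arXiv:2609.10238, 2026.

\bibitem{Caffarelli} L.~A.~Caffarelli. The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.} 5, 1992.

\bibitem{ChengYau} S.-Y.~Cheng and S.-T.~Yau. On the regularity of the solution of the $n$-dimensional Minkowski problem. \emph{Comm. Pure Appl. Math.} 29, 1976.

\bibitem{Chern} S.-S.~Chern. Integral formulas for hypersurfaces in Euclidean space and their applications to uniqueness theorems. \emph{J. Math. Mech.} 8, 1959.

\bibitem{Cordes} H.~O.~Cordes. \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen. \emph{Math. Ann.} 131, 1956.

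\bibitem{FMP} A.~Figalli, F.~Maggi and A.~Pratelli. A refined Brunn--Minkowski inequality for convex sets. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26, 2009.

\bibitem{GuanGuan} B.~Guan and P.~Guan. Convex hypersurfaces of prescribed curvatures. \emph{Ann. of Math.} 156, 2002.

\bibitem{GMTZ} P.~Guan, X.-N.~Ma, N.~Trudinger and X.~Zhu. A form of Alexandrov--Fenchel inequality. \emph{Pure Appl. Math. Q.} 6, 2010.

\bibitem{GWZ} P.~Guan, Z.~Wang and X.~Zhang. A proof of Alexandrov's uniqueness theorem for convex surfaces in $\Real^3$. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33, 2016.

\bibitem{HNY} Q.~Han, N.~Nadirashvili and Y.~Yuan. Linearity of homogeneous order-one solutions to elliptic equations in dimension three. \emph{Comm. Pure Appl. Math.} 56, 2003.

\bibitem{HW} P.~Hartman and A.~Wintner. On the third fundamental form of a surface. \emph{Amer. J. Math.} 75, 1953.

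\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem{Klartag} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.}, 2023.

\bibitem{KM} A.~V.~Kolesnikov and E.~Milman. Local $L^p$-Brunn--Minkowski inequalities for $p<1$. \emph{Mem. Amer. Math. Soc.} 277, 2022.

\bibitem{Milman} E.~Milman. Centro-affine differential geometry and the log-Minkowski problem. \emph{J. Eur. Math. Soc.} 27, 2025.

\bibitem{OpenAI} OpenAI. The logarithmic Brunn--Minkowski conjecture. Preprint, github.com/openai/math, September 2026.

\bibitem{Pogorelov} A.~V.~Pogorelov. \emph{Extrinsic Geometry of Convex Surfaces}. Amer. Math. Soc., 1973.

\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

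\bibitem{SvH} Y.~Shenfeld and R.~van Handel. Mixed volumes and the Bochner method. \emph{Proc. Amer. Math. Soc.} 147, 2019.

\end{thebibliography}

\end{document}
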